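\documentclass[12pt,a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries\Large Counterexamples to a conjecture of Lov\'asz\\[2pt]
for every uniformity $r\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lov\'asz conjectured in 1975 that every $r$-partite hypergraph has $r-1$ vertices whose deletion lowers its matching number. Counterexamples are known for $r=3$, for $r=4$, and for the special large values of $r$ for which Ryser's conjecture was recently disproved. We show that the conjecture fails for every $r\ge3$. In fact, there is an absolute constant $c>0$ such that, for all $r\ge3$ and $n\ge 1$, some connected $r$-partite hypergraph with matching number $n$ has the following property: for every $k\le cn$, lowering its matching number by $k$ requires the deletion of $rk$ vertices. The value $rk$ is best possible, and the range of $k$ is best possible up to the value of $c$. This also disproves, for every $r\ge3$, a weaker conjecture of Clow, Haxell, and Mohar.
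\end{abstract}

\section{Introduction}

A hypergraph $H$ is \emph{$r$-partite} if its vertex set splits into parts $V_1,\dots,V_r$ so that each edge has exactly one vertex in each part. We write $\nu(H)$ for its \emph{matching number}, the largest size of a family of pairwise disjoint edges, and $\tau(H)$ for its \emph{vertex cover number}, the smallest size of a vertex set meeting all edges. For $S\subseteq V_H$, the hypergraph $H-S$ arises by deleting $S$ and all edges meeting it. We study the quantities
\[
 \tau_k(H)=\min\{\,|S| : \nu(H-S)\le \nu(H)-k\,\},\qquad 1\le k\le\nu(H),
\]
the last of which equals $\tau(H)$. Deleting the vertices of $k$ disjoint edges, or all but $\nu(H)-k$ vertices of a minimum cover, shows that
\begin{equation}\label{eq:trivial}
 \tau_k(H)\le rk\qquad\text{and}\qquad \tau_k(H)\le\tau(H)-\nu(H)+k .
\end{equation}
Ryser's conjecture~\cite{Hen71} asserts that $\tau(H)\le(r-1)\nu(H)$, that is, that the first bound improves to $(r-1)k$ for $k=\nu(H)$. This is K\H onig's theorem when $r=2$ and a theorem of Aharoni~\cite{Aha01} when $r=3$. Lov\'asz~\cite{Lov75} proposed the same improvement for $k=1$, from which Ryser's bound would follow by induction; see also~\cite{Fur88}.

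\begin{conjecture}[Lov\'asz 1975]\label{conj:lovasz}
Every $r$-partite hypergraph $H$ with at least one edge satisfies $\tau_1(H)\le r-1$.
\end{conjecture}

K\H onig's theorem confirms this for $r=2$. Clow, Haxell, and Mohar~\cite{CHM25} refuted it for $r=3$ with the line hypergraph of the Biggs--Smith graph. They also suggested a relaxation that would still support the induction.

\begin{conjecture}[Clow, Haxell, and Mohar 2025]\label{conj:chm}
Every $r$-partite hypergraph $H$ with at least one edge satisfies $\tau_k(H)\le(r-1)k$ for some $1\le k\le r-1$.
\end{conjecture}

Abiad, Garbe, Povill, and Spiegel~\cite{AGPS25} then obtained infinitely many counterexamples to Conjecture~\ref{conj:lovasz} for $r=3$ from generalized Petersen graphs, and found several for $r=4$ by computer. They left Conjecture~\ref{conj:chm} open. More recently, OpenAI~\cite{OAI26a,OAI26b} announced $r$-partite hypergraphs with $\nu=1$ and $\tau=r$ for $r=q+1$, where $q$ is any sufficiently large prime or one of certain large prime powers. For these values of $r$, Ryser's conjecture and both conjectures above are false, and disjoint unions of the examples satisfy $\tau_k=rk$ for all $k$. For arbitrary large $r$, a construction of Haxell and Scott~\cite{HS17} gives $\tau_k\ge(r-4)k$ in the same way, which is not enough to contradict any of the conjectures. This leaves three questions.

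\begin{enumerate}\itemsep0pt
 \item Does Conjecture~\ref{conj:lovasz} fail for every $r\ge3$?
 \item Does Conjecture~\ref{conj:chm} hold for some $r\ge3$, for instance for $r=3$, where Ryser's conjecture is true?
 \item How large must $k$ be before the trivial bound $\tau_k\le rk$ can be improved at all?
\end{enumerate}

Our main result settles the first two questions, and the third up to a constant factor that does not depend on $r$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all integers $r\ge3$ and $n\ge1$, some connected $r$-partite hypergraph $H$ satisfies $\nu(H)=n$ and
\[
 \tau_k(H)=rk\qquad\text{for all }1\le k\le cn .
\]
\end{theorem}

Thus Conjectures~\ref{conj:lovasz} and~\ref{conj:chm} have infinitely many connected counterexamples for every $r\ge3$. The latter cannot be repaired by allowing $k$ to range up to any function of $r$, or up to any sublinear function of $\nu(H)$. Moreover, Conjecture~\ref{conj:lovasz} fails already with a matching number bounded independently of $r$. The theorem does not hold with any $c>1/2$: for $r=3$, Aharoni's theorem and~\eqref{eq:trivial} give $\tau_k(H)\le\nu(H)+k$.

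Our constant $c$ is very small. If a dependence on $r$ is allowed, there are explicit examples of moderate size.

\begin{theorem}\label{thm:explicit}
Let $r\ge3$ and $k\ge1$. Suppose that $n\ge(3r+1)k-1$, or that $r=3$ and $n\ge7k-3$. Then there is an explicit connected $r$-partite hypergraph $H$ with $\nu(H)=n$ and $\tau_j(H)=rj$ for all $1\le j\le k$.
\end{theorem}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]
 \foreach \y/\i in {2/1,1/2,0/3}{
   \fill[black!8,rounded corners] (-0.5,\y-0.28) rectangle (10.3,\y+0.28);
   \node at (-1,\y) {$V_{\i}$};
   \fill (8.5,\y) circle (3pt);
   \fill (9.5,\y) circle (3pt);
 }
 \foreach \x in {0,2,4,6}{
   \draw[thick] (\x,0)--(\x+0.9,1)--(\x,2)--cycle;
   \fill (\x,0) circle (3pt);
   \fill (\x+0.9,1) circle (3pt);
   \fill (\x,2) circle (3pt);
 }
 \draw[dashed,rounded corners] (8,-0.5) rectangle (10,2.5);
 \node at (9,-0.9) {$R$};
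\end{tikzpicture}
\caption{A counterexample to Conjecture~\ref{conj:lovasz} for $r=3$ on $18$ vertices. A triple meeting all three parts is an edge if it lies in $R$ or consists of a side of a triangle and a vertex of $R$.}
\label{fig:small}
\end{figure}

The smallest of these examples is shown in Figure~\ref{fig:small}. It has $18$ vertices, compared with $33$ for the smallest example in~\cite{AGPS25}, and it can be checked in a few lines. A matching covers at most two vertices of each triangle, hence at most $14$ vertices, so $\nu\le4$. Now delete two vertices. If they lie in one triangle, complete a side of each other triangle using three vertices of $R$ from different parts, and take the rest of $R$ as a fourth edge. Otherwise, the remaining side of each damaged triangle needs a vertex of $R$ from the part of its deleted vertex. These are available, since $R$ has two vertices in each part and only two vertices were deleted. At least four vertices of $R$ survive and an intact triangle can use any of them, so we again find four disjoint edges.

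All our examples follow this pattern. They consist of many intersecting gadgets attached to a common reservoir $R$, with sizes chosen so that every maximum matching wastes $r-1$ vertices to rounding. This obstruction is in the spirit of the odd components in the Tutte--Berge formula and of divisibility barriers~\cite{KM15}. Triangles whose sides are completed by shared outside vertices also occur in the home-base hypergraphs of Haxell, Narins, and Szab\'o~\cite{HNS18}. For large $r$, our gadgets are colored variants of a classical intersecting family of Erd\H os and Lov\'asz~\cite{EL75}. The proofs use neither a computer nor the results of~\cite{OAI26a,OAI26b}.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} describes the general construction and reduces the search for large matchings to an inequality between matroid ranks. Section~\ref{sec:explicit} applies this to complete gadgets and proves Theorem~\ref{thm:explicit}. Section~\ref{sec:main} builds gadgets with many vertices in every part and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} collects open problems.

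\section{Preliminaries}\label{sec:prelim}

We regard the parts as \emph{colors} from $[r]=\{1,\dots,r\}$ and write $\col(U)$ for the set of colors appearing on a vertex set $U$. A vertex set is \emph{rainbow} if its vertices have distinct colors. A hypergraph is \emph{intersecting} if any two of its edges meet.

\begin{definition}
For $1\le t<r$, a \emph{$t$-gadget} is an intersecting $t$-uniform hypergraph $G$ with $\tau(G)=t$ and no isolated vertices, whose vertices are colored from $[r]$ so that all edges are rainbow.
\end{definition}

A gadget contributes at most $t$ vertices to a matching, and it can contribute that many as long as fewer than $t$ of its vertices are deleted.

\begin{definition}\label{def:H}
Let $G_1,\dots,G_g$ be vertex-disjoint $t$-gadgets and let $n>gt/r$ be an integer. Take a \emph{reservoir} $R$ of
\[
 |R|=rn+r-1-gt
\]
new vertices, distributed among the $r$ colors as evenly as possible. The $r$-partite hypergraph $H(n;G_1,\dots,G_g)$ has vertex set $R\cup V_{G_1}\cup\dots\cup V_{G_g}$. Its edges are the rainbow $r$-sets whose intersection with each $V_{G_b}$ is either empty or an edge of $G_b$.
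\end{definition}

For the rest of this section, let $H=H(n;G_1,\dots,G_g)$. Let $m_i$ be the number of reservoir vertices of color $i$. Since $\lfloor |R|/r\rfloor=n-\lfloor gt/r\rfloor$, we have
\begin{equation}\label{eq:mi}
 0<n-gt/r\le m_i\le n-gt/r+2 .
\end{equation}
For $X\subseteq[r]$ and $S\subseteq V_H$, let $m(X)$ and $m^S(X)$ count the vertices with a color from $X$ in $R$ and in $R\setminus S$, respectively.

\begin{lemma}\label{lem:upper}
The hypergraph $H$ is connected and $\nu(H)\le n$. If $1\le k\le n$ and
\begin{equation}\label{eq:goal}
 \nu(H-S)\ge n-\lfloor |S|/r\rfloor
\end{equation}
for all $S\subseteq V_H$ with $|S|<rk$, then $\nu(H)=n$ and $\tau_j(H)=rj$ for all $1\le j\le k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mi}, the reservoir spans a complete $r$-partite hypergraph with nonempty parts. As $t<r$, every gadget edge extends to an edge of $H$ that meets $R$. Hence $H$ is connected. A matching covers at most $t$ vertices of each gadget, so it covers at most $gt+|R|<r(n+1)$ vertices, and $\nu(H)\le n$.

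Taking $S=\emptyset$ in~\eqref{eq:goal} now gives $\nu(H)=n$. For $j\le k$, the same inequality shows that deleting fewer than $rj$ vertices lowers the matching number by less than $j$. Together with~\eqref{eq:trivial}, this gives $\tau_j(H)=rj$.
\end{proof}

To verify~\eqref{eq:goal}, we use two classical facts about matroids. A \emph{partial transversal} of a family of sets is a set of distinct representatives of some subfamily.

\begin{theorem}[Edmonds and Fulkerson~\cite{EF65}]\label{thm:EF}
Let $E$ be a finite set.
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0pt
 \item The partial transversals of a finite family of subsets of $E$ are the independent sets of a matroid on $E$.
 \item Let $M_1,\dots,M_N$ be matroids on $E$ with rank functions $\rho_1,\dots,\rho_N$. Then $E$ can be partitioned into sets $I_1,\dots,I_N$ with each $I_b$ independent in $M_b$ if and only if $|A|\le\sum_{b}\rho_b(A)$ for all $A\subseteq E$.
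\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{partial edge} is a rainbow subset of $V_H\setminus R$, possibly empty, that meets each gadget either in an edge or not at all. Given $S\subseteq V_H$, a \emph{bundle} is a nonempty family $\mF$ of partial edges avoiding $S$ such that $\{\col(F):F\in\mF\}$ is the set of bases of a matroid on $[r]$. The \emph{rank function} of $\mF$ is that of this matroid, namely $\rho(X)=\max_{F\in\mF}|\col(F)\cap X|$.
\end{definition}

The next lemma is our main tool. It selects one partial edge from each bundle in such a way that the reservoir can supply all missing colors.

\begin{lemma}\label{lem:complete}
Let $S\subseteq V_H$, and let $\mF_1,\dots,\mF_N$ be bundles with rank functions $\rho_1,\dots,\rho_N$ such that members of different bundles are disjoint. If
\begin{equation}\label{eq:rank}
 m^S(X)+\sum_{b=1}^N\rho_b(X)\ge N|X|
\end{equation}
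for every nonempty $X\subseteq[r]$, then $\nu(H-S)\ge N$.
\end{lemma}

\begin{proof}
Put $d_i=\max\{0,N-m^S(\{i\})\}$ and let $E$ consist of $d_i$ copies of each color $i$. Transfer the matroid of each bundle to $E$ by giving a set of copies the rank of its set of colors. If a nonempty set $A\subseteq E$ has color set $X$, then $d_i>0$ for all $i\in X$, and so
\[
 |A|\le\sum_{i\in X}d_i=N|X|-m^S(X)\le\sum_{b=1}^N\rho_b(X).
\]
By Theorem~\ref{thm:EF}(ii), we can partition $E$ into independent sets $I_1,\dots,I_N$. Each of them contains at most one copy of each color. Extending their color sets to bases, we obtain partial edges $F_b\in\mF_b$ such that color $i$ appears on at least $d_i$ of them. It is therefore missing from at most $N-d_i\le m^S(\{i\})$ of them. Filling in all missing colors with distinct vertices of $R\setminus S$ gives $N$ disjoint edges of $H-S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

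In this section we put $t=\lceil r/2\rceil$, so that $2\le t<r$ and $2t-1\in\{r-1,r\}$.

\begin{definition}
For $P\subseteq[r]$ with $|P|=2t-1$, the \emph{complete gadget} $K(P)$ has one vertex of each color in $P$, and all $t$-sets of its vertices are edges.
\end{definition}

Any two $t$-subsets of a $(2t-1)$-set meet, and some $t$-subset avoids any given $t-1$ vertices. Hence $K(P)$ is a $t$-gadget. For $r=3$ it is a triangle. With these gadgets, condition~\eqref{eq:rank} follows from an inequality that does not involve $S$.

\begin{lemma}\label{lem:explicit}
Let $k\ge1$ and $n\ge g+k-1$, and let $H=H(n;G_1,\dots,G_g)$, where $G_b$ is a copy of $K(P_b)$. Suppose that every nonempty $X\subseteq[r]$ satisfies
\begin{equation}\label{eq:surplus}
 m(X)-n|X|+\sum_{b=1}^g\min\{t,|X\cap P_b|\}\ \ge\ r-1+(k-1)(r-|X|).
\end{equation}
Then $\nu(H)=n$ and $\tau_j(H)=rj$ for all $1\le j\le k$.
\end{lemma}

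\begin{proof}
Let $|S|<rk$, and put $j=\lfloor|S|/r\rfloor+1$ and $N=n-j+1$. Then $j\le k$, $|S|\le rj-1$, and $N\ge g$. If $b\le g$ and $|S\cap V_{G_b}|<t$, let $\mF_b$ consist of the edges of $G_b$ avoiding $S$. This is a bundle with rank function $\rho_b(X)=\min\{t,|X\cap\col(V_{G_b}\setminus S)|\}$. For all other $b\le N$, let $\mF_b=\{\emptyset\}$, which is a bundle of rank zero. In either case, for $b\le g$ we have
\[
 \rho_b(X)\ge\min\{t,|X\cap P_b|\}-|S\cap V_{G_b}|.
\]
Since also $m^S(X)\ge m(X)-|S\cap R|$, inequality~\eqref{eq:surplus} gives
\[
 m^S(X)+\sum_{b=1}^N\rho_b(X)\ge n|X|+r-1+(j-1)(r-|X|)-(rj-1)=N|X|.
\]
Lemma~\ref{lem:complete} yields~\eqref{eq:goal}, and Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Connectivity follows from Lemma~\ref{lem:upper}, so it suffices to choose sets $P_1,\dots,P_g$ as in Lemma~\ref{lem:explicit}. We write $\ell=|X|\ge1$.

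Suppose first that $n\ge(3r+1)k-1$, and let $g=3rk$. For each $i\in[r]$, let $3k$ of the sets $P_b$ be the interval $\{i,i+1,\dots,i+2t-2\}$, taken modulo $r$. Then $|R|=r(n-3kt+1)-1$, so
\[
 m(X)-n\ell\ge \ell-1-3kt\ell .
\]
Hence~\eqref{eq:surplus} follows once we show that
\begin{equation}\label{eq:intervals}
 \sum_{b=1}^g\min\{t,|X\cap P_b|\}\ge 3kt\ell+k(r-\ell).
\end{equation}
If $\ell\le t$, the left-hand side equals $3k(2t-1)\ell$, and~\eqref{eq:intervals} holds because $3(t-1)\ge r-1$ for every $r\ge3$. If $\ell>t$, then $|X\cap P_b|\ge t$ for all $b$, as $P_b$ misses at most one color. The left-hand side then equals $3krt=3kt\ell+3kt(r-\ell)$, and~\eqref{eq:intervals} holds again.

Now suppose that $r=3$ and $n\ge7k-3$. Let $g=6k-2$ and $P_b=[3]$ for all $b$. Then $m_i=n-4k+2$ for each color $i$. For $\ell=1,2,3$, the left-hand side of~\eqref{eq:surplus} equals $2k$, $4k$, $2$, respectively, while the right-hand side equals $2k$, $k+1$, $2$.
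\end{proof}

\begin{remark}
For $r=3$, the choice $k=1$ and $n=4$ gives the hypergraph of Figure~\ref{fig:small}. The choice $k=2$ and $n=11$ gives a counterexample to Conjecture~\ref{conj:chm} on $45$ vertices, made of ten triangles and five reservoir vertices of each color.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Each part of an $r$-partite hypergraph is a cover, so $\tau_k=rk$ forces every part to have at least $rk$ vertices. The parts in Section~\ref{sec:explicit} have at most $2n$ vertices, which restricts $k$ to order $n/r$. To remove the factor $r$, we construct gadgets with $\Omega(r)$ vertices of every color.

Throughout this section we assume that $r\ge r_0$, where $r_0$ is a sufficiently large absolute constant, and we put
\[
 a=\lfloor r/40\rfloor,\qquad s=\lfloor a/200\rfloor,\qquad t=a+s,\qquad \delta=10^{-6},\qquad \eps=10^{-10}.
\]
In particular, $a\ge r/41$ and $t\le1.005a$. Fix disjoint sets $B_1,\dots,B_{40}\subseteq[r]$ of size $a$. A \emph{type} is one of the $780$ two-element subsets of $[40]$. For each type $\pi=\{u,v\}$, fix a set $P_0^\pi\subseteq B_u\cup B_v$ of size $2a-1$.

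\begin{lemma}\label{lem:palettes}
There are sets $P_j^\pi\subseteq[r]$ of size $a+j$, for all types $\pi$ and $1\le j\le s$, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]\itemsep0pt
 \item\label{P1} If $1\le j\le s$, $0\le h\le s$, and $(\pi,j)\ne(\pi',h)$, then $|P_j^\pi\cap P_h^{\pi'}|\le a/10$.
 \item\label{P2} For each type $\pi$, every color lies in at least $s/50$ of the sets $P_1^\pi,\dots,P_s^\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the sets independently and uniformly at random among those of the prescribed sizes. We use Hoeffding's inequality~\cite{Hoe63}: if $Z$ is a sum of $\ell$ independent indicator variables, or the size of the intersection of a uniformly random $\ell$-subset of $[r]$ with a fixed set, then $\Pr(|Z-\mathbb{E}Z|\ge\lambda)\le2e^{-2\lambda^2/\ell}$ for all $\lambda>0$.

Conditionally on $P_h^{\pi'}$, which has size at most $2a$, the intersection in~\ref{P1} has expected size at most $2at/r<0.06a$. The count in~\ref{P2} is a sum of $s$ independent indicators with expectation at least $sa/r\ge s/41$. Each of the $O(r^2)$ conditions thus fails with probability $e^{-\Omega(r)}$, and a union bound finishes the proof.
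\end{proof}

We fix such sets from now on. The family of Erd\H os and Lov\'asz~\cite{EL75} has rows of sizes $1,2,\dots,t$, and an edge consists of one full row and one vertex from each later row. We replace the first $a$ rows by a complete gadget, color the vertices, and retain only the rainbow edges.

\begin{definition}
For a type $\pi$, the vertex set of the hypergraph $W^\pi$ is the union of disjoint rainbow sets $U_0,\dots,U_s$, called \emph{rows}, with $\col(U_j)=P_j^\pi$. For $0\le h\le s$, an \emph{$h$-edge} is a rainbow set consisting of $a+h$ vertices of $U_h$ and one vertex from each of $U_{h+1},\dots,U_s$. The edges of $W^\pi$ are the $h$-edges for all $0\le h\le s$.
\end{definition}

\begin{lemma}\label{lem:wall}
The hypergraph $W^\pi$ is a $t$-gadget.
\end{lemma}

\begin{proof}
Every edge has $(a+h)+(s-h)=t$ vertices. Two $0$-edges meet in $U_0$, since $|U_0|=2a-1$. An $h$-edge with $h\ge1$ contains all of $U_h$, so it meets every $h'$-edge with $h'\le h$. Thus $W^\pi$ is intersecting and $\tau(W^\pi)\le t$.

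Let $D$ be a set of at most $t-1$ vertices. We have to find an edge avoiding $D$. Call a row $U_j$ with $j\ge1$ \emph{heavy} if $|D\cap U_j|>0.6a$. Since $t<1.2a$, at most one row is heavy.

Suppose that $F$ is a rainbow set consisting of some vertices of a row $U_h$ and at most $s$ other vertices. If $j\notin\{0,h\}$ and $U_j$ is not heavy, then by~\ref{P1} at least
\[
 a-0.6a-a/10-s>0
\]
vertices of $U_j\setminus D$ have a color outside $\col(F)$. So, when building an $h$-edge that avoids $D$, we can choose its vertices in the non-heavy rows after $U_h$ last, and greedily. It remains to choose the other vertices.

\emph{Case 1: no row is heavy.} If $|D\cap U_0|\le a-1$, start with any $a$ vertices of $U_0\setminus D$. Otherwise $D$ has at most $s-1$ vertices outside $U_0$. It then misses some row $U_h$ with $h\ge1$, and we start with $U_h$.

\emph{Case 2: $U_j$ is heavy and $U_j\not\subseteq D$.} Pick $w\in U_j\setminus D$. We have $|D\cap U_0|\le t-0.6a\le a-2$, so $|U_0\setminus D|\ge a+1$. Start with $w$ and $a$ vertices of $U_0\setminus D$ whose colors differ from that of $w$.

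\emph{Case 3: $U_j$ is heavy and $U_j\subseteq D$.} Then $D$ has at most $t-1-(a+j)=s-j-1$ vertices outside $U_j$. Hence it misses a row $U_h$ with $j<h\le s$. No later row is heavy, and we start with $U_h$.

This proves $\tau(W^\pi)=t$. For $D=\emptyset$, the greedy procedure extends every $(a+h)$-subset of $U_h$ to an edge, so no vertex is isolated.
\end{proof}

Next we show that a slightly damaged gadget still offers a wide choice of color sets, even if it has to avoid the colors of an edge of another gadget.

\begin{lemma}\label{lem:flexible}
Let $H$ be as in Definition~\ref{def:H} and let $S\subseteq V_H$. Let $W$ be a gadget of $H$ that is a copy of $W^\pi$ and satisfies $|S\cap V_W|\le\eps a$. Let $Q$ be either empty or an edge, disjoint from $S$, of a gadget that is a copy of $W^{\pi'}$ with $\pi\cap\pi'=\emptyset$. Then
\[
 \mF=\{\,Q\cup F: F\text{ is a $0$-edge of }W,\ F\cap S=\emptyset,\ \col(F)\cap\col(Q)=\emptyset\,\}
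\]
is a bundle, and its rank function $\rho$ satisfies the following for all $X\subseteq[r]$.
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep0pt
 \item\label{large} If $|X|\ge r-a/2$, then $\rho(X)=t+|X\cap\col(Q)|$.
 \item\label{small} If $|X|\le\delta r$, then $\rho(X)=|X|$.
 \item\label{middle} If $Q=\emptyset$, then $\rho(X)\ge\min\{a,|X\cap P_0^\pi|\}-\eps a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=\col(Q)$. If $Q\ne\emptyset$, then all but at most $s$ colors of $C$ lie in one set $P_h^{\pi'}$. By~\ref{P1} and $P_0^\pi\cap P_0^{\pi'}=\emptyset$, we have $|C\cap P_j^\pi|\le a/10+s$ for all $0\le j\le s$. Let $U_0,\dots,U_s$ be the rows of $W$ and put $A_j=\col(U_j\setminus S)\setminus C$. Then
\[
 |P_j^\pi\setminus A_j|\le\eps a+a/10+s\le a/9 .
\]
Consider the family consisting of $a$ copies of $A_0$ and one copy of each of $A_1,\dots,A_s$. Let $M$ be the matroid on $[r]$ formed by its partial transversals, as in Theorem~\ref{thm:EF}(i). The full transversals are exactly the color sets of the $0$-edges $F$ in the definition of $\mF$.

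If $|X|\ge r-a/2$, then $|A_0\cap X|\ge 2a-1-a/9-a/2\ge a$. Moreover, \ref{P1} gives
\[
 |(A_j\cap X)\setminus P_0^\pi|\ge a-a/9-a/2-a/10\ge s\qquad\text{for }1\le j\le s.
\]
We can therefore choose a full transversal inside $X$ greedily. In particular, $M$ has rank $t$ and its bases are the full transversals. They are all disjoint from $C$, so adding $C$ to each of them again gives the bases of a matroid. Thus $\mF$ is a bundle with
\[
 \rho(X)=|X\cap C|+\operatorname{rank}_M(X\setminus C)\qquad\text{for all }X\subseteq[r],
\]
and~\ref{large} follows.

By~\ref{P2}, each color outside $C$ lies in at least $s/50-\eps a$ of the sets $A_1,\dots,A_s$. This is at least $\delta r$, since $s/50=r/400000-O(1)$. Any set of at most $\delta r$ such colors can thus be assigned greedily to distinct sets $A_j$, and so is independent in $M$. This proves~\ref{small}.

Finally, every subset of $A_0$ of size at most $a$ is independent in $M$. If $Q=\emptyset$, then $|P_0^\pi\setminus A_0|\le\eps a$, which gives~\ref{middle}.
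\end{proof}

We can now verify~\eqref{eq:goal} for sets $S$ of size proportional to $rn$.

\begin{theorem}\label{thm:large}
Let $r\ge r_0$ and $n\ge10^{22}$. Choose a multiple $g$ of $780$ with $(1+\eps)n\le g\le(1+2\eps)n$, and let $G_1,\dots,G_g$ consist of $g/780$ copies of $W^\pi$ for each type $\pi$. Then $H=H(n;G_1,\dots,G_g)$ satisfies
\[
 \nu(H-S)\ge n-\lfloor|S|/r\rfloor\qquad\text{whenever }|S|\le\eps^2an .
\]
\end{theorem}

\begin{proof}
A suitable $g$ exists since $\eps n\ge780$, and $H$ is defined since $gt<rn$. Fix $S$ and put $N=n-\lfloor|S|/r\rfloor$. Then
\begin{equation}\label{eq:N}
 (1-\eps)n\le N\le n,\qquad g-N\le3\eps n,\qquad rN\le rn+r-1-|S| .
\end{equation}
At most $\eps n$ gadgets contain more than $\eps a$ vertices of $S$. Since $g-\eps n\ge N$, we can select $N$ gadgets that each contain at most $\eps a$ vertices of $S$. We call them \emph{leaders}. Every other gadget containing fewer than $t$ vertices of $S$ is a \emph{passenger}. Let $p\le3\eps n$ be the number of passengers. Each of the remaining $g-N-p$ gadgets contains at least $t$ vertices of $S$, so
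\begin{equation}\label{eq:alive}
 (N+p)t\ge gt-|S\setminus R| .
\end{equation}

There are at least $g/780-3\eps n\ge p$ leaders of each type. We can therefore assign the passengers greedily to distinct leaders so that the type of each passenger is disjoint from that of its leader. By Lemma~\ref{lem:wall}, every passenger has an edge avoiding $S$. For $1\le b\le N$, let $Q_b$ be such an edge of the passenger of the $b$-th leader, and let $Q_b=\emptyset$ if this leader has no passenger. Lemma~\ref{lem:flexible}, applied to the $b$-th leader and $Q_b$, gives a bundle $\mF_b$ with rank function $\rho_b$. Different bundles use different gadgets. By Lemma~\ref{lem:complete}, it remains to check~\eqref{eq:rank} for each $X\subseteq[r]$.

\smallskip
\emph{Case 1: $|X|\le\delta r$.} By Lemma~\ref{lem:flexible}\ref{small}, we already have $\sum_b\rho_b(X)=N|X|$.

\smallskip
\emph{Case 2: $|X|\ge r-a/2$.} Put $Y=[r]\setminus X$. Lemma~\ref{lem:flexible}\ref{large} gives $\sum_b\rho_b(X)\ge(N+p)t-p|Y|$, while $m^S(X)\ge|R|-|S\cap R|-m(Y)$. By~\eqref{eq:mi}, every color $i$ satisfies
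\[
 m_i+p\le n-n/41+2+3\eps n\le(1-\eps)n\le N .
\]
Using~\eqref{eq:alive}, the identity $gt+|R|=rn+r-1$, and~\eqref{eq:N}, we obtain
\[
 m^S(X)+\sum_{b=1}^N\rho_b(X)\ge gt+|R|-|S|-\sum_{i\in Y}(m_i+p)\ge rN-N|Y|=N|X| .
\]

\smallskip
\emph{Case 3: $\delta r<|X|<r-a/2$.} Put $x=|X|/r$, so that $\delta\le x\le0.99$. For $u\in[40]$ put $x_u=|X\cap B_u|/a$, and let $y\in[0,1]$ be the mean of these numbers. The sets $B_u$ miss fewer than $40$ colors in total, so $y\ge x-40/r$. For a type $\pi=\{u,v\}$ we have
\[
 \min\{a,|X\cap P_0^\pi|\}\ge a\min\{1,x_u+x_v\}-1\ge a(x_u+x_v-x_ux_v)-1 .
\]
Since $\sum_u x_u^2\ge40y^2$, the mean of $x_ux_v$ over all types is at most $y^2$. The function $z\mapsto2z-z^2$ is increasing and $2$-Lipschitz on $[0,1]$. Hence the mean of $\min\{a,|X\cap P_0^\pi|\}$ over all types is at least
\[
 a(2y-y^2)-1\ge a(2x-x^2)-3\ge1.01ax-3\ge tx+50\eps a-3,
\]
where the last step uses $t\le1.005a$ and $x/200\ge\delta/200=50\eps$.

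All types occur equally often among the gadgets. All but $(g-N)+p\le6\eps g$ gadgets are leaders without a passenger, and for each exceptional gadget the minimum above is at most $a$. Lemma~\ref{lem:flexible}\ref{middle} and $\eps a\ge1$ therefore give
\[
 \sum_{b=1}^N\rho_b(X)\ge g(tx+50\eps a-3)-6\eps ga-\eps ga\ge gtx+40\eps ga\ge gtx+|S| .
\]
On the other hand, \eqref{eq:mi} gives $m^S(X)\ge n|X|-gtx-|S|$. The sum of these two bounds is $n|X|\ge N|X|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=\min\{10^{-22},1/(3r_0+1)\}$. Given any $r\ge3$ and $n\ge1$, let $k=\lfloor cn\rfloor$. If $k=0$, take the complete $r$-partite hypergraph with parts of size $n$. If $k\ge1$ and $r<r_0$, then $n\ge(3r+1)k$ and Theorem~\ref{thm:explicit} applies. If $k\ge1$ and $r\ge r_0$, then $n\ge10^{22}$ and $rk\le10^{-22}rn\le\eps^2an$. In this case the hypergraph of Theorem~\ref{thm:large} has the required properties by Lemma~\ref{lem:upper}.
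\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Let $n_r(k)$ be the least matching number of an $r$-partite hypergraph with $\tau_k=rk$. Theorem~\ref{thm:main} shows that $k\le n_r(k)\le\lceil k/c\rceil$ for all $r\ge3$, but we have not determined the best constant. For $r=3$ our bounds are $2k\le n_3(k)\le7k-3$. For the values of $r$ covered by~\cite{OAI26a,OAI26b} one has $n_r(k)=k$, and it is natural to ask whether this holds for all large $r$. Our examples do not themselves violate Ryser's bound, as each has a part with at most $(r-1)n$ vertices.

The hypergraph in Figure~\ref{fig:small} is within three vertices of being a smallest counterexample for $r=3$. Indeed, by~\eqref{eq:trivial} any such counterexample to Conjecture~\ref{conj:lovasz} has $\tau\ge\nu+2$. It also has $\tau\le2\nu-1$, since $\tau\le2\nu$ by~\cite{Aha01} and the conjecture holds when $\tau=2\nu$ by~\cite{HNS18}. Thus $\nu\ge3$ and $\tau\ge5$, so there are at least $15$ vertices. We do not know whether $\nu=3$ is possible.

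Finally, the counterexamples of~\cite{CHM25,AGPS25} are line hypergraphs of regular graphs, so each of their vertices lies in exactly two edges. Ours are not of this form. It remains open whether Conjecture~\ref{conj:lovasz} fails within that class for every $r\ge5$.

\begin{thebibliography}{99}\small

\bibitem{AGPS25} A.~Abiad, F.~Garbe, X.~Povill, and C.~Spiegel. Infinitely many counterexamples to a conjecture of Lov\'asz. arXiv:2506.21286, 2025.

\bibitem{Aha01} R.~Aharoni. Ryser's conjecture for tripartite 3-graphs. \emph{Combinatorica} 21 (2001), 1--4.

\bibitem{CHM25} A.~Clow, P.~Haxell, and B.~Mohar. A counterexample to a conjecture of Lov\'asz. arXiv:2505.05339, 2025.

\bibitem{EF65} J.~Edmonds and D.~R.~Fulkerson. Transversals and matroid partition. \emph{J. Res. Nat. Bur. Standards} 69B (1965), 147--153.

\bibitem{EL75} P.~Erd\H os and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In: \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

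\bibitem{Fur88} Z.~F\"uredi. Matchings and covers in hypergraphs. \emph{Graphs Combin.} 4 (1988), 115--206.

\bibitem{HNS18} P.~Haxell, L.~Narins, and T.~Szab\'o. Extremal hypergraphs for Ryser's conjecture. \emph{J. Combin. Theory Ser. A} 158 (2018), 492--547.

\bibitem{HS17} P.~Haxell and A.~Scott. A note on intersecting hypergraphs with large cover number. \emph{Electron. J. Combin.} 24 (2017). arXiv:1609.05458.

\bibitem{Hen71} J.~R.~Henderson. \emph{Permutation decompositions of $(0,1)$-matrices and decomposition transversals}. PhD thesis, California Institute of Technology, 1971.

\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KM15} P.~Keevash and R.~Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.} 233 (2015). arXiv:1108.1757.

\bibitem{Lov75} L.~Lov\'asz. On minimax theorems of combinatorics (in Hungarian). \emph{Mat. Lapok} 26 (1975), 209--264.

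\bibitem{OAI26a} OpenAI. A counterexample to Ryser's covering conjecture. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{OAI26b} OpenAI. Balanced counterexamples to Ryser's conjecture at prime orders. Preprint, September 2026. \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
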